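\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\ind}{\mathbf 1}
\newcommand{\lord}{\ell_2^{\downarrow}}
\newcommand{\lpos}{\ell_2^{+}}
\newcommand{\dist}{\mathrm d}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\bm}{\mathbf m}
\newcommand{\MCLD}{\mathrm{MCLD}(\lambda)}
\newcommand{\conn}[1]{\stackrel{#1}{\longleftrightarrow}}

\title{A short proof of the Feller property of the multiplicative
coalescent with linear deletion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the multiplicative coalescent with linear deletion, clusters of sizes $a$
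and $b$ merge at rate $ab$, and a cluster of size $a$ disappears at rate
$\lambda a$. R\'ath proved that this process is Feller on the space of
decreasing square-summable sequences. We give a short, self-contained proof of
his theorem. Along a subsequence of initial states, all the processes run
inside one random graph in which any two vertices are joined by finitely many
simple paths, and the theorem follows by dominated convergence. The proof rests
on a single first moment bound for the number of these paths. The case
$\lambda=0$ is Aldous' Feller property of the multiplicative coalescent.
\end{abstract}

\section{Introduction}

We work with the spaces
\begin{align*}
\lpos&=\Big\{\,x=(x_1,x_2,\dots)\;:\;x_i\ge0\text{ for all }i,\quad
 \|x\|^2:=\sum_i x_i^2<\infty\,\Big\},\\
\lord&=\{\,x\in\lpos\;:\;x_1\ge x_2\ge\dots\,\},
\end{align*}
both equipped with the metric $\dist(x,y)=\|x-y\|$.

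Fix $\lambda\ge0$. The \emph{multiplicative coalescent with linear deletion},
or $\MCLD$, is an $\lord$-valued process whose coordinates are thought of as
cluster sizes. Informally,
\begin{equation}\label{eq:rules}
\begin{array}{l}
\text{(i) each pair of clusters, of sizes $a$ and $b$, merges at rate $ab$;}\\
\text{(ii) each cluster, of size $a$, disappears at rate $\lambda a$.}
\end{array}
\end{equation}
For $\lambda=0$ this is the multiplicative coalescent of Aldous \cite{A97}.
The total rate in \eqref{eq:rules} may be infinite, and R\'ath \cite{R19}
defines the process by a graphical construction, which we recall in
Section~\ref{sec:construction}. We write $\bm_t(x)$ for the state at time $t$
of the process started from $x$.

Our purpose is to give a simpler proof of the following result,
\cite[Theorem~1.2]{R19}.

\begin{theorem}[Feller property]\label{thm:main}
Let $\lambda,t\ge0$, and suppose that $x^{(n)}\to x^{(\infty)}$ in
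$(\lord,\dist)$. Then
\[
\bm_t(x^{(n)})\stackrel{d}{\longrightarrow}\bm_t(x^{(\infty)}),
\qquad n\to\infty,
\]
as random elements of $(\lord,\dist)$.
\end{theorem}

In Section~\ref{sec:feller} we prove the stronger form
\cite[Theorem~4.2]{R19}: under the coupling given by the graphical
construction, the convergence holds in probability. We use no earlier result
about either coalescent.

\begin{remark}\label{rem:idea}
The difficulty is that $\MCLD$ is not monotone, since an extra merger can
cause an extra deletion. The proof in \cite{R19} truncates the initial state.
It divides the components of the truncated graph into good and bad ones using
a bipartite multigraph, places the true and the truncated process between two
auxiliary graphs, and compares these by conditional moment estimates. It also
relies on \cite[Proposition~5 and Lemma~17]{A97}.

We need none of these steps. After passing to a subsequence, all the $x^{(n)}$
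are bounded coordinatewise by one $z\in\lpos$, so all the processes run inside
the random graph built from $z$ without deletions. The components of this graph
may be infinite. However, each is struck by finitely many lightnings, and a
lightning can reach a given vertex along only finitely many simple paths. The
fate of a vertex is therefore decided by finitely many strict inequalities
between event times, and these persist under small changes of the initial
state.
\end{remark}

\subsection{Motivation, related results}

The process $\MCLD$ describes the large components of the mean field frozen
percolation model \cite{R09} in the critical window. Martin and R\'ath
\cite{MR17} use Theorem~\ref{thm:main} to prove a scaling limit of this kind,
and to extend their rigid representation of $\MCLD$ to all initial states in
$\lord$. See \cite{RSY26} for recent results and conjectures on this model.

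The closest work to ours is \cite{R19}, which contains the only earlier proof
of Theorem~\ref{thm:main} that we know. The construction and the coupling are
taken from there. The three properties in Lemma~\ref{lem:finite} also appear
there: together with dominated convergence, they give the c\`adl\`ag property
for a fixed initial state \cite[Lemma~2.8 and Proposition~1.1]{R19}. Our
observation is that they also give continuity in the initial state.

Extracting a dominated subsequence is the classical device from the proof of
the Riesz--Fischer theorem. Konarovskyi and Limic apply it to multiplicative
merging without deletion in the proof of \cite[Proposition~2.1]{KL21}, where
it supplies uniform moment bounds for a truncation argument.

Bounding connection probabilities by a sum over paths goes back to Aldous and
Limic \cite{AL98}, \cite[(2.2)]{L98}; see also
\cite[Lemmas~2.5 and~2.7]{R19}. The usual bound is a geometric series, which
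converges when $t\|x\|^2<1$. In Lemma~\ref{lem:paths} we keep the constraint
that the vertices of a path are distinct, and the sum then converges for all
$t$. One consequence, that the squared norm of the multiplicative coalescent
has finite mean, is known: all its moments are finite by
\cite[Theorem~1.1]{KLmom}.

\section{Notation and basic results}\label{sec:notation}

For $x,z\in\lpos$ we write $x\le z$ if $x_i\le z_i$ for all $i$. Let
$\ord(x)\in\lord$ list the positive entries of $x$ in decreasing order,
followed by zeros if there are finitely many of them. We will use the classical
rearrangement inequality
\begin{equation}\label{eq:ord}
\|\ord(x)-\ord(y)\|\le\|x-y\|,\qquad x,y\in\lpos.
\end{equation}
To see it, note that ordering $x$ and $y$ preserves their norms and cannot
decrease
\[
\langle x,y\rangle=\int_0^\infty\!\!\int_0^\infty
\big|\{i:x_i>r\}\cap\{i:y_i>s\}\big|\,\mathrm dr\,\mathrm ds,
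\]
because the two level sets keep their cardinalities and become nested.

All our graphs have vertex sets contained in $\N_+=\{1,2,\dots\}$. The
subgraph of $G$ induced by $U$ is denoted by $G[U]$. We write $i\conn{G}j$ if
$G$ contains a simple path from $i$ to $j$. Paths of length zero are allowed,
so $i\conn{G}i$ means that $i$ is a vertex of $G$. Given $x\in\lpos$, the
\emph{weight} of a connected component $\mathcal C$ of $G$ is
$\sum_{i\in\mathcal C}x_i$. The squares of the component weights add up to
\begin{equation}\label{eq:S2}
S_2(x,G)=\sum_{i,j}x_ix_j\,\ind[\,i\conn{G}j\,].
\end{equation}
If this is finite, $\ord(x,G)\in\lord$ denotes the ordered sequence of
component weights.

\begin{definition}\label{def:G}
Let $\xi_{i,j}=\xi_{j,i}$, $1\le i<j<\infty$, be independent exponential
random variables of rate $1$. For $x\in\lpos$, the \emph{arrival time} of the
edge $\{i,j\}$ is
\[
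\tau_{i,j}(x)=\frac{\xi_{i,j}}{x_ix_j}\in(0,\infty].
\]
For $t\ge0$, let $G_t(x)$ be the graph on $\N_+$ formed by the edges with
$\tau_{i,j}(x)\le t$.
\end{definition}

The edges of $G_t(x)$ are independent, and $\{i,j\}$ is present with
probability at most $tx_ix_j$. If $s\le t$ and $x\le z$, then
$G_s(x)\subseteq G_t(z)$.

\begin{lemma}\label{lem:paths}
Let $z\in\lpos$ and $t\ge0$, and let $N_{i,j}$ be the number of simple paths
from $i$ to $j$ in $G_t(z)$. There is a constant $c=c(z,t)<\infty$ such that
\[
\mathbf E(N_{i,j})\le c\,z_iz_j\qquad\text{for all }i\ne j.
\]
\end{lemma}

\begin{proof}
Put $a_v=tz_v^2$. A finite set $A\subseteq\N_+\setminus\{i,j\}$ is the set of
interior vertices of $|A|!$ possible simple paths from $i$ to $j$. Each of them
is present with probability at most $tz_iz_j\prod_{v\in A}a_v$. Thus the bound
holds with
\[
c=t\sum_{A\subseteq\N_+\text{ finite}}|A|!\prod_{v\in A}a_v
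 =t\int_0^\infty e^{-s}\prod_{v\ge1}(1+sa_v)\,\mathrm ds,
\]
where we used $|A|!=\int_0^\infty s^{|A|}e^{-s}\,\mathrm ds$. Choose $k$ with
$\sum_{v>k}a_v\le\frac12$. Since $1+u\le e^u$, the integrand is at most
$e^{-s/2}\prod_{v\le k}(1+sa_v)$. The last product is a polynomial in $s$, so
$c<\infty$.
\end{proof}

\section{Graphical construction of $\MCLD$}\label{sec:construction}

We recall the construction of \cite[Section~3]{R19} and check that it is well
defined. Let $\lambda_i$, $i\in\N_+$, be exponential random variables of rate
$\lambda$, independent of each other and of $(\xi_{i,j})$. If $\lambda=0$, set
$\lambda_i=\infty$. Given $x\in\lpos$, a \emph{lightning} strikes the vertex
$i$ at time
\[
\sigma_i(x)=\frac{\lambda_i}{x_i}\in(0,\infty].
\]
The times $\tau_{i,j}(x)$, $i<j$, and $\sigma_i(x)$ are independent, and each
either has a density or is identically infinite. So for fixed $x$ and $t$,
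almost surely
\begin{equation}\label{eq:noties}
\text{those of these times that are finite differ from each other and from $t$.}
\end{equation}

\begin{lemma}\label{lem:finite}
For every $z\in\lpos$ and $t\ge0$, the following hold almost surely.
\begin{enumerate}[(a)]
\item Any two vertices are joined by finitely many simple paths in $G_t(z)$.
\item $S_2(z,G_t(z))<\infty$.
\item Each component of $G_t(z)$ has finitely many vertices $j$ with
$\sigma_j(z)\le t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:paths} gives (a), and shows that vertices $i\ne j$ are connected
with probability at most $cz_iz_j$. By \eqref{eq:S2}, the mean of
$S_2(z,G_t(z))$ is then at most $\|z\|^2+c\|z\|^4$, which gives (b). For (c),
fix $i$. By independence, the expected number of $j\ne i$ that are connected
to $i$ and satisfy $\sigma_j(z)\le t$ is at most
$\sum_j cz_iz_j\cdot\lambda tz_j<\infty$.
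\end{proof}

Fix $x\in\lpos$ and $t\ge0$, and let $\mathcal C$ be a component of $G_t(x)$.
By Lemma~\ref{lem:finite}(c) and \eqref{eq:noties}, the vertices of
$\mathcal C$ that are struck by time $t$ can be listed as $v_1,\dots,v_N$, with
$N\ge0$, so that the times $s_l=\sigma_{v_l}(x)$ are strictly increasing. Put
$s_{N+1}=t$. Starting from $U_0=\mathcal C$, define
\begin{equation}\label{eq:recursion}
\begin{aligned}
\Gamma_l&=G_{s_l}(x)[U_{l-1}], &&1\le l\le N+1,\\
U_l&=U_{l-1}\setminus\{\,i\;:\;i\conn{\Gamma_l}v_l\,\},\qquad &&1\le l\le N.
\end{aligned}
\end{equation}
In words, the $l$-th lightning finds the graph $\Gamma_l$ and burns the
component of $v_l$ in it. It burns nothing if $v_l$ is already burnt. What
remains of $\mathcal C$ at time $t$ is the graph $\Gamma_{N+1}$.

\begin{definition}\label{def:mcld}
Let $H_t(x)$ be the union of the graphs $\Gamma_{N+1}$ over all components
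$\mathcal C$ of $G_t(x)$. The state at time $t$ of the $\MCLD$ started from
$x$ is
\[
\bm_t(x)=\ord(x,H_t(x)).
\]
\end{definition}

Since $H_t(x)\subseteq G_t(x)$, Lemma~\ref{lem:finite}(b) shows that
$\bm_t(x)$ is almost surely a well-defined element of $\lord$.

\begin{remark}\label{rem:union}
A lightning affects only the component of $G_t(x)$ that it strikes. We may
therefore run \eqref{eq:recursion} on any union $\mathcal C$ of components of
$G_t(x)$ that is struck finitely often by time $t$, and the outcome is
$\Gamma_{N+1}=H_t(x)[\mathcal C]$.
\end{remark}

\section{Feller property of $\MCLD$}\label{sec:feller}

We use the same variables $(\xi_{i,j})$ and $(\lambda_i)$ for all initial
states. This is the \emph{$(\xi,\lambda)$-coupling} of \cite{R19}. Convergence
in probability implies convergence in distribution, so
Theorem~\ref{thm:main} is a consequence of the next result.

\begin{theorem}\label{thm:coupling}
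Let $\lambda,t\ge0$, and suppose that $x^{(n)}\to x^{(\infty)}$ in
$(\lpos,\dist)$. Then, under the $(\xi,\lambda)$-coupling,
\begin{equation}\label{eq:goal}
\dist\big(\bm_t(x^{(n)}),\bm_t(x^{(\infty)})\big)\longrightarrow0,
\qquad n\to\infty,
\end{equation}
in probability.
\end{theorem}

In Section~\ref{sec:dominated} we show that \eqref{eq:goal} holds almost surely
when the initial states have a common upper bound in $\lpos$. In
Section~\ref{sec:proof} we reduce the theorem to that case.

\subsection{Dominated initial states}\label{sec:dominated}

Throughout this subsection we assume that $x^{(n)}\to x^{(\infty)}$ and that
\begin{equation}\label{eq:dominated}
\text{there is $z\in\lpos$ with $x^{(n)}\le z$ for all
$n\in\N_+\cup\{\infty\}$.}
\end{equation}
Write $G=G_t(z)$ and $H^{(n)}=H_t(x^{(n)})$, so that
$H^{(n)}\subseteq G_t(x^{(n)})\subseteq G$. Almost surely, the conclusions of
Lemma~\ref{lem:finite} hold for $z$, and \eqref{eq:noties} holds for every
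$x^{(n)}$, $n\in\N_+\cup\{\infty\}$. We fix such an outcome. The rest of the
subsection is deterministic.

\begin{definition}
A statement depending on $n$ \emph{stabilizes} if, for all large enough $n$,
it has the same truth value as for $n=\infty$. A sequence of vertex sets or
graphs \emph{stabilizes} if the presence of each fixed vertex and of each fixed
edge stabilizes. How large $n$ has to be may depend on the vertex or edge.
\end{definition}

For subgraphs $\Gamma^{(n)}$ of $G$ and any $i,j\in\N_+$, we have
\begin{equation}\label{eq:key}
\Gamma^{(n)}\text{ stabilizes}\quad\Longrightarrow\quad
\text{the statement }\,i\conn{\Gamma^{(n)}}j\,\text{ stabilizes.}
\end{equation}
Indeed, this statement depends only on the vertices and edges of the simple
paths from $i$ to $j$ in $G$, and there are finitely many of these by
Lemma~\ref{lem:finite}(a).

\begin{lemma}\label{lem:stabilize}
The sequence $H^{(n)}$ stabilizes.
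\end{lemma}

\begin{proof}
Fix a component $\mathcal C$ of $G$. Since $H^{(n)}\subseteq G$, it is enough
to show that $H^{(n)}[\mathcal C]$ stabilizes. As $x^{(n)}\to x^{(\infty)}$
coordinatewise, all event times converge in $(0,\infty]$:
\begin{equation}\label{eq:times}
\tau_{i,j}(x^{(n)})\to\tau_{i,j}(x^{(\infty)}),\qquad
\sigma_i(x^{(n)})\to\sigma_i(x^{(\infty)}).
\end{equation}

A vertex $v\in\mathcal C$ that is struck by time $t$ in any of our processes
satisfies $\sigma_v(z)\le t$, and by Lemma~\ref{lem:finite}(c) there are
finitely many such $v$. Hence, by \eqref{eq:times} and \eqref{eq:noties}, the
ordered list $v_1,\dots,v_N$ of the vertices of $\mathcal C$ struck by time $t$
is the same for all large $n$ as for $n=\infty$. We consider only these $n$.
The set $\mathcal C$ is a union of components of $G_t(x^{(n)})$, so by
Remark~\ref{rem:union} we can run \eqref{eq:recursion} on $\mathcal C$ with
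$x=x^{(n)}$. Call the resulting objects $s_l^{(n)}$, $\Gamma_l^{(n)}$ and
$U_l^{(n)}$.

For $1\le l\le N+1$ we have $s^{(n)}_l\to s^{(\infty)}_l$, and by
\eqref{eq:noties} this limit differs from every $\tau_{i,j}(x^{(\infty)})$. By
\eqref{eq:times}, the graphs $G_{s_l^{(n)}}(x^{(n)})\subseteq G$ therefore
stabilize.

We now use induction on $l$, starting from $U_0^{(n)}=\mathcal C$. If
$U^{(n)}_{l-1}$ stabilizes, then so does $\Gamma^{(n)}_l$, by the previous
paragraph. If $l\le N$, then \eqref{eq:key} shows in turn that $U^{(n)}_l$
stabilizes. Thus $\Gamma^{(n)}_{N+1}=H^{(n)}[\mathcal C]$ stabilizes.
\end{proof}

\begin{lemma}\label{lem:as}
Under \eqref{eq:dominated}, the convergence \eqref{eq:goal} holds almost
surely.
\end{lemma}

\begin{proof}
We record the weight of each component of $H^{(n)}$ at its least vertex. With
the convention $\min\emptyset=\infty$, define for $i,k\in\N_+$
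\[
r_n(i)=\min\{\,j\le i\;:\;j\conn{H^{(n)}}i\,\},\qquad
w^{(n)}_k=\sum_{i\,:\,r_n(i)=k}x^{(n)}_i .
\]
Then $r_n(i)=\infty$ exactly when $i$ is burnt, and
$\bm_t(x^{(n)})=\ord(w^{(n)})$. The value $r_n(i)$ is determined by finitely
many statements, which stabilize by Lemma~\ref{lem:stabilize} and
\eqref{eq:key}. So for each $i$ we have $r_n(i)=r_\infty(i)$ for all large $n$.

For $n,n'\in\N_+\cup\{\infty\}$,
\[
\langle w^{(n)},w^{(n')}\rangle
=\sum_{i,j}x^{(n)}_ix^{(n')}_j\,\ind[\,r_n(i)=r_{n'}(j)<\infty\,].
\]
If the indicator equals $1$, then $i$ and $j$ are connected in $G$ to a common
vertex. The summand is therefore at most $z_iz_j\ind[\,i\conn{G}j\,]$, which is
summable by Lemma~\ref{lem:finite}(b). Dominated convergence, applied with
$n'=n$ and with $n'=\infty$, shows that $\|w^{(n)}\|^2$ and
$\langle w^{(n)},w^{(\infty)}\rangle$ both tend to $\|w^{(\infty)}\|^2$. Hence
$\|w^{(n)}-w^{(\infty)}\|^2\to0$, and \eqref{eq:goal} follows from
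\eqref{eq:ord}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:coupling}}\label{sec:proof}

It suffices to show that every subsequence has a further subsequence along
which \eqref{eq:goal} holds almost surely. From the given subsequence choose
$n_1<n_2<\dots$ with $\|x^{(n_k)}-x^{(\infty)}\|\le2^{-k}$, and put
\[
z_i=x^{(\infty)}_i+\sum_{k\ge1}\big|x^{(n_k)}_i-x^{(\infty)}_i\big|,
\qquad i\in\N_+ .
\]
The vector $z$ is deterministic, and $\|z\|\le\|x^{(\infty)}\|+1$ by the
triangle inequality. Moreover $x^{(\infty)}\le z$ and $x^{(n_k)}\le z$ for all
$k$. So \eqref{eq:dominated} holds along $(n_k)$, and Lemma~\ref{lem:as}
applies. This proves Theorem~\ref{thm:coupling}, and with it
Theorem~\ref{thm:main}. \qed

\end{document}
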